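\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Oppenheimer Formula in Crossed Electric and Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Coulomb centre, in two or three dimensions, in a homogeneous magnetic field of any fixed strength and a weak perpendicular electric field $F$. We determine the width of the ground state resonance up to a factor $1+o(1)$ as $F\to0$. It has the form $CF^{-p}\exp(-a_0F^{-2}+a_1F^{-1}-a_2F^{-1/2})$ with $C>0$ and explicit $p,a_0,a_1,a_2$. The term $F^{-1/2}$ occurs only in three dimensions. Axially symmetric short range corrections to the potential are allowed.
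\end{abstract}

\section{Introduction}

In this paper we compute the rate at which a weak electric field ionises a Coulomb centre placed in a magnetic field. The electron moves in the plane or in space. The magnetic field, of fixed intensity $B>0$, is orthogonal to the $(x,y)$-plane, and the electric field, of intensity $F>0$, is parallel to the $x$-axis. The Hamiltonian is
$$
H(F)=H_L+V-Fx,\qquad V(\x)=-\frac{Z}{|\x|}+W(\x),
$$
where $H_L$ is the Landau Hamiltonian and $W$ is of short range. For $F>0$ a bound state of $H(0)$ gives rise to a resonance $z(F)$. We ask for the asymptotics of its width $\Gamma(F)=-2\Im z(F)$ as $F\to0$.

For $B=0$ the answer is Oppenheimer's formula \cite{Op}. For the ground state of hydrogen it has the form $\Gamma\sim CF^{-1}\exp(-\frac43d^{3/2}/F)$, where $d$ is the binding energy. Harrell and Simon \cite{HS} proved it by separating variables in parabolic coordinates. A magnetic field destroys the separability and changes the order of magnitude of $\Gamma$.

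In crossed fields a point interaction in the plane can be treated explicitly \cite{GM,HL}. Gyger and Martin \cite{GM} found life-times Gaussian in $1/F$ for this model and conjectured the same law for other impurities. The rigorous result closest to ours is due to Ferrari and Kova\v r\'{\i}k \cite{FK}. For a class of planar analytic potentials with Gaussian decay they proved the upper bound $\Gamma\le C\exp(-cB/F^{2-2\varepsilon})$ for every $\varepsilon>0$. They need no symmetry of $V$, but their method does not reach Coulomb potentials. For the strong field and semiclassical limits see \cite{Wa,DP,KY}. In the physics literature the rate has been studied in \cite{KPP,DM,PKM}. In particular, Popov, Karnakov and Mur \cite{PKM} use the imaginary time method and treat the Coulomb field as a perturbation along the tunnelling path. Such a computation accounts for the first two terms of the exponent below. We know of no earlier proof of an asymptotic formula for a Coulomb centre in crossed fields.

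Our result is Theorem \ref{main}. For the ground state of the three-dimensional hydrogen atom, with energy $B-d$, it says that for every $B>0$
\begin{equation}\label{hyd}
\Gamma(F)\sim\mathcal C\Big(\frac{\sqrt{2B}\,d}{F}\Big)^{1+\frac{Z^2B}{d^2}+\frac{9B}{8d}}
\exp\Big(-\frac{Bd^2}{F^2}+\frac{\pi ZB}{F}-I_0B\sqrt{\frac{Z}{2dF}}\,\Big).
\end{equation}
Here $\sim$ means that the ratio tends to one, $I_0=\int_{-1}^1(1-s^2)^{-3/4}ds=5.244\ldots$, and $\mathcal C>0$ is expressed in terms of $H(0)$. In two dimensions the terms $9B/(8d)$ and $I_0B\sqrt{Z/(2dF)}$ are absent. These terms come from the zero point motion along the magnetic field, and we have not found them in the literature. The theorem applies to excited states as well, including planar states between two Landau levels. For excited states, however, we prove $\mathcal C\ne0$ only under an additional condition.

The proof goes as follows. In Section \ref{aux} we remove the bound state by a rank one perturbation and apply Mourre's differential inequality \cite{Mo} uniformly in $F$. This gives a golden rule which expresses $z(F)$ through any approximate eigenfunction. In Section \ref{scheme} we construct such a function. With the angular momentum $m$ as a coordinate, $H(F)$ becomes a Jacobi matrix with operator entries, and the barrier ends at $m\approx Bd^2/(2F^2)$. A maximum principle shows that under the barrier the state follows a single adiabatic channel, although in three dimensions the gap to the other channels closes like $m^{-3/4}$. The amplitude in this channel is found by the discrete WKB method, for which see \cite{Br}. In Section \ref{result} we evaluate the golden rule by comparison with the Airy operator. The general plan, which is to continue a Dirichlet eigenfunction to the end of the barrier, is familiar from shape resonances \cite{HSj}. Three technical lemmas are proved in Appendix A.

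\section{The Model}\label{model}

Let $D\in\{2,3\}$, let $\x=(x,y)$ or $(x,y,x_3)$, and put $\zeta=x+iy$, $\rho=|\zeta|$. For $D=2$ all terms containing $x_3$ are to be omitted. On $L^2(\R^D)$ we consider
$$
H_L=(-i\pd_x+\tfrac B2y)^2+(-i\pd_y-\tfrac B2x)^2-\pd_{x_3}^2,\qquad L=-i(x\pd_y-y\pd_x).
$$
The potential is subject to two conditions.
\begin{itemize}
\item[$(a)$] $V=-Z/|\x|+W$, where $W$ is real, bounded and invariant under rotations of the $(x,y)$-plane. We allow any $Z\in\R$ if $D=2$ and require $Z>0$ if $D=3$.
\item[$(b)$] There are $R_0,\theta_0>0$ such that for $|\x|\ge R_0$ the function $\theta\mapsto W(x+\theta,y,x_3)$ extends analytically to $|\theta|<\theta_0$ and is bounded there by $C|\x|^{-3}$.
\end{itemize}
We define $H(0)$ as a form sum. It commutes with $L$. Since $V$ is relatively form compact, the essential spectrum of $H(0)$ consists of the Landau levels $(2n+1)B$, $n\ge0$, if $D=2$, and equals $[B,\infty)$ if $D=3$, see \cite{AHS1}. The operator $H(F)$ is essentially self-adjoint on the compactly supported elements of $\Dom H(0)$, by the usual cut-off argument for potentials of linear growth. We fix a bound state as follows.
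\begin{itemize}
\item[$(c)$] $E_0$ is a simple discrete eigenvalue of $H(0)$, and exactly one Landau level $(2q+1)B$ is closest to $E_0$.
\end{itemize}
Let $\phi$ be the normalised eigenfunction. Then $L\phi=j\phi$ for some integer $j$. We write
$$
(2q+1)B-E_0=\sigma d,\qquad d>0,\quad\sigma=\pm1,\qquad m_0=j+q.
$$
For $D=3$ we always have $q=0$ and $\sigma=1$. The following condition is used only to show that the constant in our formula does not vanish.
\begin{itemize}
\item[$(d)$] $E_0$ is the bottom of the spectrum of $H(0)$ restricted to the subspace $\{L\ge j\}$.
\end{itemize}
A simple isolated ground state satisfies $(c)$ and $(d)$.

Resonances are defined by a complex translation outside a ball, as in \cite{Hu,KY}. Take $R_1>R_0$ so large that $\phi_*=1_{\{|\x|\le R_1\}}\phi\neq0$. Let $\eta$ be a smooth radial function with $0\le\eta\le1$, equal to $0$ for $|\x|\le R_1$ and to $1$ for $|\x|\ge2R_1$. For small real $\theta$ put
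$$
(U_0(\theta)v)(\x)=(1+\theta\pd_x\eta)^{1/2}\,v(x+\theta\eta(\x),y,x_3),\qquad U(\theta)=e^{iBxy/2}U_0(\theta)e^{-iBxy/2},
$$
and
$$
H(F,\theta)=U(\theta)H(F)U(\theta)^{-1}=H(0,\theta)-F(x+\theta\eta).
$$
The difference $H(0,\theta)-H(0)$ is the sum of a function bounded by $C|\theta|\la\x\ra^{-2}$ and a second order operator with smooth coefficients of size $O(\theta)$ supported in $R_1\le|\x|\le2R_1$. By local elliptic regularity $H(F,\theta)$ extends to an analytic family of type A in a disc around $\theta=0$ independent of $F\le1$, with $H(F,\theta)^*=H(F,\bar\theta)$. The \emph{resonances} are the discrete eigenvalues of $H(F,i\beta)$, $\beta>0$, in $\Im z>-\beta F$.

We now list the quantities that enter the result. Put
$$
\lambda=\frac dF\sqrt{\frac B2},\qquad c_1=\frac{\sigma Z}{d}\sqrt{\frac B2},\qquad \nu=c_1^2+2c_3,
$$
where
$$
c_2=\frac1d\sqrt{\frac Z2}\Big(\frac B2\Big)^{3/4},\quad c_3=\frac{9B}{32d}\quad\text{if }D=3,\qquad c_2=c_3=0\quad\text{if }D=2.
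$$
Let $\HH_m=\ker(L+q-m)$, so that $\phi\in\HH_{m_0}$. The operator $\sR=d\,(H(0)-E_0)^{-1}$ is bounded on $\HH_{m_0}^\perp$. The polarisability of $\phi$ is $\alpha=2d^{-1}\la x\phi,\sR x\phi\ra$. The operator $b^*=\sqrt{B/8}\,\zeta-\sqrt{2/B}\,\pd_{\bar\zeta}$ raises $m$ by one, and we set
\begin{gather}
\phi_m=(\sR b^*)^{m-m_0}\phi,\qquad P_m=\sqrt{m!}\;m^{\nu/2}\exp(2c_1m^{1/2}-4c_2m^{1/4}),\nonumber\\
\mathcal A=\lim_{m\to\infty}\|\phi_m\|^2/P_m^2.\label{defA}
\end{gather}
The limit exists by Proposition \ref{const}.

Under a dilation all energies are multiplied by a common factor, while $\lambda$, $c_1,c_2,c_3$, $\mathcal A$, $d/B$ and $\alpha Bd$ do not change. \emph{In all proofs we therefore take $B=2$.} With $a=\frac12\zeta+\pd_{\bar\zeta}$ and $N=a^*a$, the pairs $a,a^*$ and $b,b^*$ are independent canonical pairs, and
$$
H_L=4N+2-\pd_{x_3}^2,\qquad L=b^*b-N,\qquad\zeta=a+b^*.
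$$
We put $X=b+b^*=x-i\pd_y$ and $Y=i(b^*-b)=-i\pd_x-y$. A direct calculation gives
\begin{equation}\label{boost}
e^{iFy/4}H(F)e^{-iFy/4}=K+F^2/16,\qquad K=H(0)-fX,\qquad f=F/2.
\end{equation}
The advantage of $K$ is that $X$ commutes with $N$. Note that $d/f=2\lambda$. Since $X\phi=2x\phi+\frac i2(H(0)-E_0)y\phi$ and $\la y\phi,(H(0)-E_0)y\phi\ra=1$, the second order perturbation coefficient for $K$ is
\begin{equation}\label{E2}
E_2=-d^{-1}\la X\phi,\sR X\phi\ra=-2\alpha-\tfrac14.
\end{equation}
Below, $F$ is always small, and $C,c$ denote positive constants independent of $F$ and $m$.

\section{Auxiliary Hamiltonian}\label{aux}

Let
$$
\tilde H(F,\theta)=H(F,\theta)+\la\phi_*,\cdot\ra\phi_*,\qquad R(z;\theta)=(\tilde H(F,\theta)-z)^{-1},
$$
where we omit $\theta$ if it is zero. Put $c_*=\la\phi_*,\phi\ra>0$. If $\tilde H(0)v=E_0v$, then pairing with $\phi$ gives $\la\phi_*,v\ra=0$. Hence $v$ is a multiple of $\phi$, and so $v=0$. Thus $E_0$ is not in the spectrum of $\tilde H(0)$.

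\begin{lem}\label{res}
There are $\beta_0,r_0>0$ such that $R=R(z;i\beta)$ exists for $0<\beta\le\beta_0$, $|z-E_0|\le r_0$ and $\Im z\ge-\beta F/2$. It satisfies $\|R\|\le C/(\beta F)$, $\|\la\x\ra^{-1}R\|\le C/\beta$ and
\begin{equation}\label{quad}
\|Rg\|^2+\|R^*g\|^2\le\frac C{\beta F}\big(|\la g,Rg\ra|+\|g\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\|\cdot\|_1$ be the graph norm of $H(0)$. For small $\theta$ and $z-E_0$ the operator $\tilde H(0,\theta)-z$ is an isomorphism from $\Dom H(0)$ onto $L^2$. Conjugation with $\la\epsilon\x\ra^k$, $|k|\le2$, changes it by $O(\epsilon)$. Hence its inverse is uniformly bounded between the corresponding weighted spaces too.

Let $v\in\Dom H(0)$ have compact support and put $g=(\tilde H(F,i\beta)-z)v$. The case $k=-1$ gives
\begin{equation}\label{ell}
\|\la\x\ra^{-1}v\|_1\le C\|\la\x\ra^{-1}(g+F(x+i\beta\eta)v)\|\le C\|g\|+CF\|v\|.
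\end{equation}
Taking the imaginary part of $\la v,g\ra$ and using the form of $H(0,\theta)-H(0)$, we get
$$
(\beta F+\Im z)\|v\|^2\le|\la v,g\ra|+C\beta\|\la\x\ra^{-1}v\|_1^2.
$$
Insert \eqref{ell}. The term $C\beta F^2\|v\|^2$ can be absorbed, so $\frac14\beta F\|v\|^2\le|\la v,g\ra|+C\beta\|g\|^2$. The adjoint obeys the same estimate. Together with \eqref{ell} this proves the lemma.
\end{proof}

\begin{lem}\label{lap}
Let $\|g\|\le1$ and $\|Yg\|\le\Lambda$, where $\Lambda\ge1/\beta_0$. In the half disc $|z-E_0|\le r_0$, $\Im z>0$, the function $\Phi(z)=\la g,R(z)g\ra$ satisfies
$$
|\Phi(z)|\le C\frac\Lambda F,\qquad|\Phi(z)-\Phi(z')|\le C\frac\Lambda F\Big(\frac\Lambda F|z-z'|\Big)^{1/3}.
$$
In particular $\tilde H(F)$ has no eigenvalue in $(E_0-r_0,E_0+r_0)$.
\end{lem}

\begin{proof}
We follow \cite{Mo}. We have $\pd_\theta U(\theta)=iY_\theta U(\theta)$, where $Y_\theta=\frac12(\eta_\theta Y+Y\eta_\theta)$ and $\eta_\theta=\eta/(1+\theta\pd_x\eta)$. Hence for real $\theta$
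$$
\pd_\theta\la g,R(z;\theta)g\ra=i\la Y_{\bar\theta}g,R(z;\theta)g\ra-i\la g,R(z;\theta)Y_\theta g\ra.
$$
By analyticity this remains true on the segment $[0,i\beta_0]$. For $\Phi_\beta=\la g,R(z;i\beta)g\ra$, Lemma \ref{res} now gives
$$
|\pd_\beta\Phi_\beta|\le C\Lambda(\beta F)^{-1/2}(|\Phi_\beta|+1)^{1/2},\qquad|\Phi_{1/\Lambda}|\le C\Lambda/F.
$$
Integrating, we find $|\Phi_\beta|\le C\Lambda/F$ and then $|\Phi_\beta-\Phi_0|\le C(\Lambda/F)(\Lambda\beta)^{1/2}$ for $0\le\beta\le1/\Lambda$. By \eqref{quad} we also have $|\pd_z\Phi_\beta|\le C\Lambda/(\beta F^2)$. If $\Lambda|z-z'|\le F$, choose $\Lambda\beta=(\Lambda|z-z'|/F)^{2/3}$ to get the second estimate. Otherwise it follows from the first.
\end{proof}

\begin{prop}\label{golden}
Assume $(a)$--$(c)$.
\begin{enumerate}
\item In the disc $|z-E_0|\le\beta_0F/4$ the spectrum of $H(F,i\beta_0)$ consists of one simple eigenvalue $z(F)=E_0+O(F^2)$. The function $\la\phi_*,(H(F)-z)^{-1}\phi_*\ra$ continues from $\Im z>0$ to this disc, and equals there
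\begin{equation}\label{pole}
\frac{c_*^2+O(F)}{z(F)-z}-1.
\end{equation}
\item Let $\psi=\psi_F\in\Dom H(F)$ converge to $\phi$ in $L^2$. Let $E'=E_0+O(F^2)$ be real, and suppose that $g=(H(F)-E')\psi\in\Dom Y$. Then
\begin{equation}\label{rule}
E'-z(F)=(1+o(1))\big(\la g,R(E'+i0)g\ra-\la\psi,g\ra\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The function $G_F(z)=\la\phi_*,R(z;i\beta_0)\phi_*\ra$ is analytic for $|z-E_0|<\beta_0F/2$. Since $U(\theta)\phi_*=\phi_*$, it equals $\la\phi_*,R(z)\phi_*\ra$ for $\Im z>0$. Let $R^0$ be the resolvent of $\tilde H(0,\theta)$ and let $x_\theta=x+\theta\eta$. At $\theta=i\beta_0$,
$$
G_F=G_0+F\la\phi_*,R^0x_\theta R^0\phi_*\ra+F^2\la\phi_*,R^0x_\theta Rx_\theta R^0\phi_*\ra.
$$
The first two terms do not depend on $\theta$, and the second vanishes at $\theta=0$ by rotational symmetry. The third is $O(F^2)$ by Lemma \ref{res} and the weighted bounds on $R^0$. The rank one resolvent formula gives
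\begin{equation}\label{rank}
(1-G_F(z))^{-1}=1+\la\phi_*,(H(F)-z)^{-1}\phi_*\ra,\qquad\Im z>0,
\end{equation}
also for $F=0$. Hence $G_0(E_0)=1$ and $G_0'(E_0)=c_*^{-2}$. By Rouch\'e's theorem $1-G_F$ has exactly one zero $z(F)=E_0+O(F^2)$ in the smaller disc. By Cauchy's estimate $G_F'=c_*^{-2}+O(F)$ there, so
\begin{equation}\label{lin}
G_F(z)-1=(c_*^{-2}+O(F))(z-z(F)).
\end{equation}
Since $1-G_F$ is the perturbation determinant of $H(F,i\beta_0)$ relative to $\tilde H(F,i\beta_0)$, part 1 follows.

For part 2 put $c'=\la\phi_*,\psi\ra$. Then $c'\to c_*$ and $c'\phi_*=(\tilde H(F)-E')\psi-g$. Insert this on both sides of $R(E'+i\epsilon)$. As $E'$ is not an eigenvalue of $\tilde H(F)$, the operator $R(E'+i\epsilon)(\tilde H(F)-E')$ tends strongly to $1$ as $\epsilon\downarrow0$. The number $\la\psi,g\ra$ is real, and we obtain
$$
|c'|^2(G_F(E')-1)=\la g,R(E'+i0)g\ra-\la\psi,g\ra.
$$
Now use \eqref{lin}.
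\end{proof}

\section{Setup of an angular momentum scheme}\label{scheme}

We first describe $H(0)$ on $\HH_m$ for large $m$. On this space $b^*b=m+N-q$. Let $\Pi$ be the projector onto $\ker(N-q)$. Choose a unit vector $\se_0\in L^2(\R^2)$ with $N\se_0=q\se_0$ and $b\se_0=0$, and put $\se_m=\sigma^m(m!)^{-1/2}(b^*)^m\se_0$. Then $\Pi\HH_m$ consists of the vectors $\se_m\otimes v$, where $v\in L^2(\R)$ if $D=3$ and $v\in\C$ if $D=2$. Define the function $V_m$ by
$$
H(0)=4N+2+k_m+V_m,\qquad k_m=-\pd_{x_3}^2-Z(m+x_3^2)^{-1/2}.
$$
Let $\mu_m$ be the lowest eigenvalue of $k_m$ and $\gamma_m>0$ its normalised eigenfunction. For $D=2$ this means $k_m=\mu_m=-Zm^{-1/2}$ and $\gamma_m=1$. Put
$$
\xi_m=\se_m\otimes\gamma_m,\qquad\omega(t)=1-c_1t^{-1/2}+c_2t^{-3/4}-c_3t^{-1}.
$$

\begin{lem}\label{sector}
For large $m$ the following hold.
\begin{enumerate}
\item On $\HH_m$ we have $\|V_m(N+1)^{-1/2}\|\le C/m$ and $\|\Pi V_m\Pi\|\le Cm^{-3/2}$. Moreover $\|1_{\{|\x|\le R_1\}}\xi_m\|\le C/m$.
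\item $d+\sigma\mu_m=d\,\omega(m)+O(m^{-5/4})$ and $\|\gamma_{m+1}-\gamma_m\|\le C/m$. On the orthogonal complement of $\gamma_m$ we have $k_m-\mu_m\ge cm^{-3/4}$.
\end{enumerate}
\end{lem}

Lemmas \ref{sector}, \ref{wkb} and \ref{turn} are proved in Appendix A.

\subsubsection*{Reduction to one channel}

We study solutions $u_m\in\HH_m\cap\Dom H(0)$ of
\begin{equation}\label{rec}
(H(0)-E)u_m=f_-b^*u_{m-1}+f_+bu_{m+1}\quad(n<m\le m_1),\qquad u_{m_1+1}=0.
\end{equation}
The associated scalar operator is
$$
(Jp)_m=d_mp_m-f_-\sqrt m\,p_{m-1}-f_+\sqrt{m+1}\,p_{m+1},\qquad d_m=\delta\,\omega(m+\tfrac12).
$$
Two choices of the parameters are needed.
\begin{itemize}
\item[(I)] $f_\pm=f$, $E=E_0+E_2f^2+O(f^3)$ is real, $\delta=d-\sigma E_2f^2$, and $m_1\le2\lambda^2$.
\item[(II)] $f_-=d$, $f_+=0$, $E=E_0$, $\delta=d$, and $m_1$ is arbitrary.
\end{itemize}
Case (I) is the eigenvalue equation for $K$. Case (II) is the recursion which defines $\phi_m$.

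Let $n_0>m_0$ be large, and let $m\ge n_0$, with $m\le2\lambda^2$ in case (I). By Lemma \ref{sector},
\begin{equation}\label{dm}
\sigma(4q+2+\mu_m-E)=d_m+O(m^{-5/4}).
\end{equation}
Put $\Sigma=\sgn(4N+2-E_0)$, which is the identity if $D=3$. By $(c)$,
$$
\Sigma(4N+2+k_m-E)\ge\sigma(4q+2+\mu_m-E)+2c|N-q|.
$$
Splitting $v=\Pi v+(1-\Pi)v$ in Lemma \ref{sector} gives $|\la\Sigma v,V_mv\ra|\le Cm^{-3/2}\|v\|^2+c\la v,|N-q|v\ra$. So there is $C_0>0$ such that on $\HH_m$
\begin{equation}\label{form}
\Re\la\Sigma v,(H(0)-E)v\ra\ge(d_m-C_0m^{-5/4})\|v\|^2+c\la v,|N-q|v\ra.
\end{equation}

\begin{prop}\label{adiab}
Let $n\ge n_0$, let $u$ solve \eqref{rec}, and put $A_m=\la\xi_m,u_m\ra$. Suppose that the numbers $p_n,\dots,p_{m_1+1}>0$ satisfy
\begin{equation}\label{peq}
(Jp)_m=C_0m^{-5/4}p_m\qquad(n<m\le m_1).
\end{equation}
If $\|u_n\|\le p_n$, then $\|u_m\|\le p_m$ for $n<m\le m_1$. If in addition $\|u_n-A_n\xi_n\|\le p_n/n$, then for these $m$
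\begin{equation}\label{three}
\|(1-\Pi)u_m\|\le\frac{Cp_m}{m},\qquad\|u_m-A_m\xi_m\|\le\frac{Cp_m}{m^{1/4}},\qquad|(JA)_m|\le\frac{Cp_m}{m^{5/4}}.
\end{equation}
Moreover the vectors $v_m$ defined by $\Pi u_m=\se_m\otimes v_m$ then satisfy
\begin{equation}\label{veq}
\|(Jv)_m+(k_m-\mu_m)v_m\|\le Cm^{-5/4}p_m.
\end{equation}
The constants do not depend on $n$ or $m_1$.
\end{prop}

\begin{proof}
Put $y_m=\|u_m\|$. If $y_m\neq0$, let $N_m=\la u_m,|N-q|u_m\ra/y_m^2$. Then $\|b\Sigma u_m\|^2\le(m+N_m)y_m^2$ and $\|b^*\Sigma u_m\|^2\le(m+1+N_m)y_m^2$. Pairing \eqref{rec} with $\Sigma u_m$ and using \eqref{form}, we get
\begin{equation}\label{kato}
\frac{d_m-C_0m^{-5/4}+cN_m}{1+N_m/m}\,y_m\le f_-\sqrt m\,y_{m-1}+f_+\sqrt{m+1}\,y_{m+1}.
\end{equation}
For large $m$ the fraction increases with $N_m$. Hence $(Jy)_m\le C_0m^{-5/4}y_m$, and this is trivially true if $y_m=0$. Comparing with \eqref{peq}, we see that if $y/p$ attains its maximum at some $m\in(n,m_1]$, then it does so also at $m-1$. This proves the first claim.

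For the rest we use the following comparison principle. Let $\mu\in\{\frac14,1\}$, and let $y\ge0$ satisfy $y_n\le n^{-\mu}p_n$, $y_{m_1+1}=0$ and
\begin{equation}\label{comp}
(Jy)_m+cm^{\mu-1}y_m\le Cm^{-1}p_m.
\end{equation}
Then $y_m\le C'm^{-\mu}p_m$. To see this, note that \eqref{peq} implies
\begin{equation}\label{hop}
f_-\sqrt m\,p_{m-1}+f_+\sqrt{m+1}\,p_{m+1}\le Cp_m.
\end{equation}
Hence $\tilde p_m=m^{-\mu}p_m$ satisfies $(J\tilde p)_m\ge-Cm^{-1}\tilde p_m$. If the maximum $\tau$ of $y/\tilde p$ is attained at $m\in(n,m_1]$, then $(Jy)_m\ge\tau(J\tilde p)_m$. So \eqref{comp} gives $\tau(c-Cm^{-\mu})\le C$, which bounds $\tau$ since $n_0$ is large.

Now let $y_m=\|(1-\Pi)u_m\|$ and pair \eqref{rec} with $\Sigma(1-\Pi)u_m$. We obtain \eqref{kato} with $N_m\ge1$ and with the extra term $\|V_m\Pi u_m\|\le Cp_m/m$ on the right. This implies \eqref{comp} with $\mu=1$, and hence the first bound in \eqref{three}. Applying $\sigma\Pi$ to \eqref{rec} and using this bound, Lemma \ref{sector} and \eqref{dm}, we get \eqref{veq}.

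Finally let $v_m^\perp=v_m-A_m\gamma_m$ and $y_m=\|v_m^\perp\|$. By Lemma \ref{sector},
$$
|\la v_m^\perp,v_{m\pm1}\ra|\le y_m(y_{m\pm1}+Cp_{m\pm1}/m).
$$
Pairing the vector in \eqref{veq} with $v_m^\perp$ and using \eqref{hop} and the gap of $k_m$, we get \eqref{comp} with $\mu=\frac14$. This gives the second bound in \eqref{three}. Since $\la\gamma_m,\gamma_{m\pm1}\ra=1+O(m^{-2})$, it follows that
$$
\la\gamma_m,v_{m\pm1}\ra=(1+O(m^{-2}))A_{m\pm1}+\la\gamma_m-\gamma_{m\pm1},v^\perp_{m\pm1}\ra=A_{m\pm1}+O(m^{-5/4}p_{m\pm1}).
$$
Pairing the vector in \eqref{veq} with $\gamma_m$ gives the third bound.
\end{proof}

\subsubsection*{The constant $\mathcal A$}

\begin{prop}\label{const}
Under $(a)$--$(c)$ the limit $A_\infty=\lim_m\la\xi_m,\phi_m\ra/P_m$ and the limit \eqref{defA} exist, and $\mathcal A=|A_\infty|^2$. If $(d)$ holds, then $\mathcal A>0$.
\end{prop}

\begin{proof}
In case (II), equation \eqref{peq} is solved by the increasing sequence
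$$
p_m=\prod_{k=n_0+1}^m\frac{d\sqrt k}{d_k-C_0k^{-5/4}}.
$$
Since $-\ln\omega(k+\frac12)=c_1k^{-1/2}-c_2k^{-3/4}+\frac\nu2k^{-1}+O(k^{-5/4})$, the ratio $p_m/P_m$ has a finite positive limit. Let $u_m=(\sR b^*)^{m-n}u_n$, where $u_n$ satisfies both hypotheses of Proposition \ref{adiab}. This can always be achieved by scaling $u_n$. The last bound in \eqref{three} gives
\begin{equation}\label{cauchy}
|A_m/p_m-A_{m-1}/p_{m-1}|\le Cm^{-5/4}.
\end{equation}
So $A_m/p_m$ converges. With the second bound in \eqref{three} this proves the first statement. It also shows that
$$
\mathcal L(w)=\lim_{m\to\infty}p_m^{-1}\la\xi_m,(\sR b^*)^{m-n}\sR w\ra,\qquad w\in\HH_n,\ n\ge n_0,
$$
is well defined, and that the terms of this sequence are bounded by $C\|w\|$. Taking $\sR w=p_n\xi_n$ and summing \eqref{cauchy}, we get $\mathcal L(w)=1+O(n^{-1/4})$. Thus $\mathcal L$ is not identically zero.

Assume $(d)$. Then $E_0<2$, because the $\xi_m$ built on the lowest Landau level form a Weyl sequence at $2$. So $q=0$. Call $v\in\HH_m$ positive if $(\zeta/\rho)^{-m}v\ge0$. After removal of this angular factor, $H(0)$ acts on $\HH_m$ as the Schr\"odinger operator $-\Delta+(m/\rho-\rho)^2+V$. By $(c)$, $(d)$ and the Perron--Frobenius theorem \cite[Sect.~XIII.12]{RS}, we may take $\phi$ strictly positive, and $\sR$ improves positivity on $\HH_m$ for $m>m_0$. The operator $b^*$ does not preserve positivity, but $\zeta$ does, and we now pass from one to the other.

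Put $t_k=(d/4)^k/k!$ and $\tilde\phi_m=(\sR\zeta)^{m-m_0}\phi$. For compactly supported $w\in\HH_n$ we claim that
\begin{align}
\sum_{k=0}^{m-m_0}t_k\zeta^k\tilde\phi_{m-k}&=\phi_m,\label{id1}\\
\sum_{k=0}^{m-n}t_k\zeta^k(\sR\zeta)^{m-n-k}\sR w&=\sum_{k=0}^{m-n}t_k(\sR b^*)^{m-n-k}\sR\zeta^kw.\label{id2}
\end{align}
All terms make sense, since $\phi$ decays exponentially and $\sR$ preserves polynomially weighted spaces. We have $[H(0),\zeta^k]=-4k\zeta^{k-1}a$ and $4kt_k=d\,t_{k-1}$, and $b^*=\zeta-a$ commutes with $\zeta$. Hence the left side $\psi_m$ of \eqref{id2} satisfies
$$
(H(0)-E_0)\psi_m=d\,b^*\psi_{m-1}+d\,t_{m-n}\zeta^{m-n}w,\qquad\psi_{n-1}=0.
$$
This proves \eqref{id2} by induction. The same computation without the source term proves \eqref{id1}.

Suppose that $\mathcal A=0$. For compactly supported $w\in\HH_n$, $n\ge n_0$, define $\tilde{\mathcal L}(w)=\sum_{k\ge0}t_k\mathcal L(\zeta^kw)$. If $|w|\le C|\zeta\tilde\phi_{n-1}|$ pointwise, then positivity and \eqref{id1} give $|\psi_m|\le C|\phi_m|$ pointwise. So $\|\psi_m\|/p_m\to0$, and \eqref{id2} yields $\tilde{\mathcal L}(w)=0$ by dominated convergence. Since $\tilde\phi_{n-1}\ne0$ almost everywhere, such $w$ are dense among the elements of $\HH_n$ supported in a given ball, and $\tilde{\mathcal L}$ is continuous there. Thus $\tilde{\mathcal L}=0$. But then $\mathcal L(w)=\sum_k(-1)^kt_k\tilde{\mathcal L}(\zeta^kw)=0$ for all compactly supported $w$, and so $\mathcal L=0$. This is a contradiction.
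\end{proof}

\subsubsection*{The state under the barrier}

From now on we are in case (I). Put $M=\delta^2/(4f^2)$ and $r(t)=t/\omega(t)^2$. For $t\ge n_0$ we have $\frac12\le r'\le2$. The \emph{turning point} $T$ is defined by $r(T)=M$, so $T\sim\lambda^2$. For $n_0\le t\le T$ define $\kappa(t)\ge0$ and $Q(t)$ by
$$
2f\sqrt t\cosh\kappa=\delta\,\omega(t),\qquad Q=2f\sqrt t\sinh\kappa.
$$
The decaying and growing WKB solutions are
$$
w_m=Q(t)^{-1/2}\exp\Big(\int_t^T\kappa\Big),\qquad\hat w_m=Q(t)^{-1/2}\exp\Big(-\int_t^T\kappa\Big),\qquad t=m+\tfrac12.
$$
Near $T$ we use the notation
$$
h=T^{-1/3},\qquad s_m=h(T-m-\tfrac12),\qquad f_T=f\sqrt T.
$$
Then $f_T\to d/2$, and $F$ is of order $h^{3/2}$. We fix a large number $S$ and let $m_1$ be the largest integer with $s_{m_1+1}\ge S$. We shall let $F\to0$ first and $S\to\infty$ afterwards. Constants $C$ are independent of $S$; those which may depend on it are written $C_S$.

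The Wronskian $\{p,p'\}_m=f\sqrt{m+1}\,(p_mp'_{m+1}-p_{m+1}p'_m)$ obeys
\begin{equation}\label{green}
\{p,p'\}_m-\{p,p'\}_{m-1}=p'_m(Jp)_m-p_m(Jp')_m.
\end{equation}
Put $\epsilon_m=m^{-5/4}+(T-m)^{-2}$, and define $\NN>0$ by
\begin{equation}\label{defN}
\NN^2=\sqrt{2\pi}\,d\,e^{-2c_1^2}(2\lambda)^{2m_0+1+2\nu}e^{-2I},\qquad I=M-\pi c_1M^{1/2}+I_0c_2M^{1/4}.
\end{equation}

\begin{lem}\label{wkb}
Let $n_0$ and $S$ be large enough.
\begin{enumerate}
\item For $n_0<m\le m_1$ we have $|(Jw)_m|\le C\epsilon_mw_m$ and $|(J\hat w)_m|\le C\epsilon_m\hat w_m$. For $n_0\le n\le m_1$ we have
$$
\{w,\hat w\}_n=1+O\big(n^{-1}+(T-n)^{-1}\big),\qquad\sum_{n<m\le m_1}\epsilon_mw_m\hat w_m\le C(n^{-1/4}+S^{-3/2}).
$$
\item Equation \eqref{peq} with $n=n_0$ has a solution with $\frac12w_m\le p_m\le2w_m$.
\item For fixed $m\ge n_0$ the limit $P'_m=\lim_{F\to0}(2\lambda)^{m-m_0}\NN w_m$ exists and is positive. Moreover $P'_m/P_m\to1$ as $m\to\infty$.
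\end{enumerate}
\end{lem}

\begin{prop}\label{dir}
The compression of $K$ to $\bigoplus_{m\le m_1}\HH_m$ has an eigenvalue $E=E_0+E_2f^2+O(f^3)$, with a normalised eigenvector $u=\sum u_m$ that converges to $\phi$. For $n_0<m\le m_1$ we have $\|u_m\|\le C\NN w_m$, and \eqref{three}, \eqref{veq} hold with $p_m$ replaced by $\NN w_m$. Moreover
\begin{equation}\label{wr}
\limsup_{F\to0}\ \max_{T/2\le m\le m_1}\big|\NN^{-1}\{A,\hat w\}_m-A_\infty\big|\le CS^{-3/2}.
\end{equation}
\end{prop}

\begin{proof}
On the given subspace $b^*b\le N+m_1$. So $X$ is infinitesimally $H(0)$-bounded there, and the compression is self-adjoint. Second order perturbation theory provides a trial vector in $\bigoplus_{|m-m_0|\le2}\HH_m$ with error $O(f^3)$. Hence there is a point $E$ of the spectrum within $O(f^3)$ of $E_0+E_2f^2$. If $D=2$ the compression has compact resolvent. If $D=3$, then $V$ does not affect its essential spectrum, which is therefore bounded below by
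$$
\inf_{n\ge0}\big(4n+2-2f\sqrt{m_1+n}\,\big)\ge2-2f_T=2-\delta\,\omega(T)=E_0+2Zf/d+o(f).
$$
In both cases $E$ is an eigenvalue. Choose $u$ with $\la\phi,u\ra\ge0$.

Proposition \ref{adiab} and Lemma \ref{wkb} give $\|u_m\|\le4\|u_n\|w_m/w_n$ for $m\ge n\ge n_0$. We have $Q\ge ch$ for $m\le m_1$, and $e^{-\kappa(t)}=O(f)$ for bounded $t$. It follows that $\|u_{n+1}\|=O(f)\|u_n\|$ for every fixed $n\ge n_0$, and that
$$
\sum_{m>n_0}\|u_m\|^2\le Cf^2+CTh^{-1}f^4\to0.
$$
Apply the reduced resolvent of $H(0)$ to the components $m\le n_0$ of the eigenvalue equation. This gives $\sum_{m\le n_0}u_m=\la\phi,u\ra\phi+O(f)$, and so $u\to\phi$.

For fixed $m>m_0$ we have $u_m=f(H(0)-E)^{-1}(b^*u_{m-1}+bu_{m+1})$, and the operators acting on $u_{m\pm1}$ here have norm $O(f)$. Downward induction extends the bound $\|u_{n+1}\|=O(f)\|u_n\|$ to all fixed $n\ge m_0$. Upward induction then gives $(2\lambda)^{m-m_0}u_m\to\phi_m$. By Lemma \ref{wkb}, for fixed $m\ge n_0$,
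\begin{equation}\label{fix}
u_m/(\NN w_m)\to\phi_m/P'_m.
\end{equation}
In particular both hypotheses of Proposition \ref{adiab} hold at $n=n_0$ for the solution $C\NN p$ of \eqref{peq}, with $p$ from Lemma \ref{wkb}. This proves the bounds on $u$.

By these bounds, \eqref{green} and Lemma \ref{wkb},
$$
|\{A,\hat w\}_m-\{A,\hat w\}_n|\le C\NN(n^{-1/4}+S^{-3/2})\qquad(n_0\le n\le m\le m_1).
$$
For fixed $n$ we have $\{A,\hat w\}_n=(A_n/w_n)\{w,\hat w\}_n+O(f\NN)$. Let $F\to0$ using \eqref{fix}, and then let $n\to\infty$. This gives \eqref{wr}.
\end{proof}

We cut off $u$ just before the turning point. Let $\chi$ be smooth, with $\chi(s)=0$ for $s\le S+2$ and $\chi(s)=1$ for $s\ge S+3$. Put
\begin{equation}\label{psi}
\psi=\sum_m\chi(s_m)u_m,\qquad g=(K-E)\psi,\qquad\hat g=\frac{\sigma\sqrt d}{f_Th\NN}\,g.
\end{equation}
The rescaled auxiliary Hamiltonian is
$$
\sK=\frac1{f_Th^2}\,e^{iFy/4}\big(\tilde H(F)-E-F^2/16\big)e^{-iFy/4}.
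$$
For $\Theta\in C_0^\infty(\R)$ let $\iota\Theta=h^{1/2}\sum_m\Theta(s_m)\xi_m$. Then $\la\iota\Theta_1,\iota\Theta_2\ra\to\la\Theta_1,\Theta_2\ra$ as $F\to0$.

\begin{lem}\label{turn}
\begin{enumerate}
\item $\|\sK\iota\Theta-\sigma\iota(-\Theta''+s\Theta)\|\to0$ for every $\Theta\in C_0^\infty(\R)$.
\item $\|\hat g\|\le C_S$ and $\|Y\hat g\|\le C_Sh^{-1/2}$.
\item Every sequence $F\to0$ has a subsequence along which $\|\hat g-\iota\Xi\|\to0$. Here $\Xi=-\chi''\Psi-2\chi'\Psi'$, and $\Psi$ is a solution of $\Psi''=s\Psi$ with
$$
\big|\sqrt\pi\,(\Psi'\Ai-\Psi\Ai')-A_\infty\big|\le CS^{-3/2}.
$$
\end{enumerate}
\end{lem}

\section{Main result}\label{result}

We can now insert the state \eqref{psi} into the golden rule. The statements of this section hold for every $B>0$.

\begin{thm}\label{main}
Assume $(a)$--$(c)$, and let $z(F)$ be the resonance of Proposition \ref{golden}. As $F\to0$ we have $\Re z(F)=E_0-\frac12\alpha F^2+O(F^3)$, and the width $\Gamma(F)=-2\Im z(F)$ satisfies
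\begin{multline}\label{formula}
\Gamma(F)=(\mathcal C+o(1))\Big(\frac{\sqrt{2B}\,d}{F}\Big)^{2m_0+1+2\nu}\\
\times\exp\Big(-\frac{Bd^2}{F^2}+\frac{\sigma\pi ZB}{F}-(D-2)I_0B\sqrt{\frac{|Z|}{2dF}}\,\Big),
\end{multline}
where
$$
\mathcal C=\sqrt{2\pi}\,d\,\mathcal A\,\exp\Big(-\frac{Z^2B}{d^2}-\sigma d\Big(\alpha B+\frac1{2B}\Big)\Big).
$$
If $(d)$ also holds, then $\mathcal C>0$.
\end{thm}

\begin{proof}
We have $M=\lambda^2-\frac12\sigma dE_2+O(f^2)$. By \eqref{E2} and \eqref{defN}, formula \eqref{formula} is therefore equivalent to $\Gamma/\NN^2\to\mathcal A$.

By \eqref{boost} we may apply \eqref{rule} to $e^{-iFy/4}\psi$, with $E'=E+F^2/16$. Note that $e^{iFy/4}$ commutes with $Y$. We obtain
\begin{equation}\label{last}
E'-z(F)=(1+o(1))\Big(\frac{f_T}{d}\,\NN^2\la\hat g,(\sK-i0)^{-1}\hat g\ra-\la\psi,g\ra\Big).
\end{equation}
The vector $g$ has norm at most $C_Sh\NN$. It lives in $O(1/h)$ sectors, and in these $\|u_m\|\le C_Sh^{-1/2}\NN$. Hence the real number $\la\psi,g\ra$ is bounded by $C_S\NN^2$. Next apply Lemma \ref{lap} with $\Lambda=C_Sh^{-1/2}$, so that $\Lambda/F\le C_Sh^{-2}$. It shows that $\la\hat g,(\sK-i0)^{-1}\hat g\ra$ is bounded, and that
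\begin{equation}\label{hold}
\big|\la\hat g,(\sK-i0)^{-1}\hat g\ra-\la\hat g,(\sK-i\epsilon)^{-1}\hat g\ra\big|\le C_S\,\epsilon^{1/3},\qquad0<\epsilon\le1.
\end{equation}
Thus \eqref{last} gives $E'-z(F)=O(\NN^2)$, which proves the statement on $\Re z(F)$. It also gives
\begin{equation}\label{im}
\Gamma/\NN^2=\Im\la\hat g,(\sK-i0)^{-1}\hat g\ra+o(1).
\end{equation}

Pass to a subsequence as in Lemma \ref{turn}. The Airy operator $\mathsf A=-\pd_s^2+s$ is essentially self-adjoint on $C_0^\infty(\R)$. So $\Xi$ can be approximated in $L^2$ by functions $(\sigma\mathsf A-i\epsilon)\Theta$ with $\Theta\in C_0^\infty(\R)$. By parts 1 and 3 of Lemma \ref{turn}, for each $\epsilon>0$,
$$
\la\hat g,(\sK-i\epsilon)^{-1}\hat g\ra\to\la\Xi,(\sigma\mathsf A-i\epsilon)^{-1}\Xi\ra.
$$
The spectral measure of $\mathsf A$ in the state $\Xi$ has the continuous density $\mu\mapsto|\int\Xi(s)\Ai(s-\mu)ds|^2$. Letting $\epsilon\downarrow0$ and using \eqref{hold} and \eqref{im}, we find
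$$
\Gamma/\NN^2\to\pi\Big|\int\Xi\Ai\Big|^2=\pi|\Psi'\Ai-\Psi\Ai'|^2.
$$
The equality follows by integration by parts from $\Xi=(-\pd_s^2+s)(\chi\Psi)$. By Lemma \ref{turn}, every limit point of $\Gamma/\NN^2$ lies within $CS^{-3/2}$ of $|A_\infty|^2=\mathcal A$. Neither $\Gamma$ nor $\NN$ depends on $S$, so $\Gamma/\NN^2\to\mathcal A$. The last statement is contained in Proposition \ref{const}.
\end{proof}

\begin{cor}
Let $V=-Z/|\x|$ with $Z>0$, in dimension two or three. For every $B>0$ the ground state obeys \eqref{formula} with $m_0=0$, $\sigma=1$ and $\mathcal C>0$. In particular \eqref{hyd} holds. The lowest state of angular momentum $j\ge1$ obeys \eqref{formula} with $m_0=j$, $\sigma=1$ and $\mathcal C>0$ whenever its energy is a simple eigenvalue.
\end{cor}

\begin{proof}
Let $E^{(j)}<2$ be the lowest eigenvalue for $L=j$. Since $E^{(-j)}=E^{(j)}+4j$, it suffices to know that $E^{(j)}$ increases strictly for $j\ge0$. Such level orderings go back to \cite{AHS3,GS}, and we recall the argument. Let $\phi^{(j)}$ be the positive eigenfunctions and put $\tau=E^{(j)}-E^{(j-1)}$, $j\ge1$. Take matrix elements of $[H(0),\zeta]=-4a$ and $[H(0),b^*]=\pd_{\bar\zeta}V$, and use $b^*=\zeta-a$. This gives
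$$
\tau(\tau+4)\la\phi^{(j)},\zeta\phi^{(j-1)}\ra=2Z\la\phi^{(j)},\zeta|\x|^{-3}\phi^{(j-1)}\ra>0.
$$
Comparison of the potentials $(j/\rho-\rho)^2$ shows that $\tau\ge-2$. Hence $\tau>0$.
\end{proof}

Finally we check that $1/\Gamma$ is the life-time of $\phi$ in the dynamical sense.

\begin{cor}
Under $(a)$--$(d)$ we have $\sup_{t\ge0}|\la\phi,e^{-itH(F)}\phi\ra-e^{-itz(F)}|\to0$ as $F\to0$.
\end{cor}

\begin{proof}
Let $\mathsf P$ be the spectral projector of $H(F)$ for the interval $|\mu-\Re z(F)|\le\Gamma/F$. By \eqref{pole}, the spectral measure of $\phi_*$ has on this interval the density
$$
\frac{c_*^2}{\pi}\,\frac{\Gamma/2}{|\mu-z(F)|^2}+O\Big(\frac F{|\mu-z(F)|}\Big).
$$
The error integrates to $O(F|\ln F|)$. So $\la\phi_*,\mathsf Pe^{-itH(F)}\phi_*\ra=c_*^2e^{-itz(F)}+o(1)$ uniformly in $t\ge0$. Since $H(F)\to H(0)$ in the strong resolvent sense and $\phi_*-c_*\phi\perp\phi$, we have $\mathsf P(\phi_*-c_*\phi)\to0$. Hence $\la\phi,\mathsf Pe^{-itH(F)}\phi\ra=e^{-itz(F)}+o(1)$. The case $t=0$ shows that $\mathsf P\phi\to\phi$, and the claim follows.
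\end{proof}

\begin{rem}
If $D=3$, $W$ is even in $x_3$ and $\phi$ is odd, then $\mathcal A=0$ by parity. In this case one applies the proof in the subspace of odd functions, with $(c)$ and $(d)$ understood there. The role of $\mu_m$ is then played by the second eigenvalue of $k_m$. This multiplies $c_2$, and with it the last term of the exponent, by $3$, and it multiplies $c_3$ by $5$.
\end{rem}

\subsubsection*{Conclusion}

Theorem \ref{main} shows that the ground state of a Coulomb centre in a magnetic field is unstable in every sufficiently weak transverse electric field, and it gives the life-time. For $D=2$ and $Z=0$ it gives the law conjectured in \cite{GM}, with its prefactor, for simple ground states of radial potentials satisfying $(b)$. It also bears on the question raised at the end of \cite{FK}, whether Gaussian life-times require a rapidly decaying potential. For axially symmetric potentials they do not. A Coulomb tail leaves the leading term $-Bd^2/F^2$ unchanged, although it alters the width by an exponential factor.

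Some cases remain open. Without $(d)$ we have not excluded $\mathcal A=0$, and if this happens \eqref{formula} is only an upper bound. The proof uses the axial symmetry in an essential way. The error term is not uniform as $B\to0$, so the transition to Oppenheimer's original formula is not described.

\appendix

\section{Proofs of the technical lemmas}

\subsubsection*{Proof of Lemma \ref{sector}}

Put $l=m-q$ and $\tau=|l/\rho-\rho|$. In polar coordinates one sees that $\tau^2\le4N+2$ as forms on $\HH_m$. Since $\tau\ge cm$ for $\rho\le R_1$, the bound on $\xi_m$ follows. Also
$$
|\rho^{-1}-l^{-1/2}|=\frac{\tau}{\sqrt l\,(\sqrt l+\rho)}\le\frac\tau l.
$$
Let $\vartheta(s)=(s+x_3^2)^{-1/2}$. Both $|\vartheta'|$ and $\vartheta''$ are largest when $x_3=0$. Computing in that case, we find
$$
|\vartheta(\rho^2)-\vartheta(l)|\le\frac\tau l,\qquad
0\le\vartheta(\rho^2)-\vartheta(l)-\vartheta'(l)(\rho^2-l)\le\frac{(\rho-\sqrt l)^2(\rho+2\sqrt l)}{2\rho\,l^{3/2}}\le\frac{\tau^2}{l^{3/2}}.
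$$
Furthermore $\vartheta(l)-\vartheta(m)=O(m^{-3/2})$ and
$$
|W|\le C\min(1,\rho^{-3})\le Cl^{-3/2}+C\min(\tau/l,\tau^2/l^2).
$$
Thus $|V_m|\le C(1+\tau)/m$, which gives the first bound of part 1. The operator $\Pi V_m\Pi$ is multiplication by a function of $x_3$, namely the mean of $V_m$ in the state $\se_m$. In this state $\tau^2$ has mean at most $4q+2$, and $\rho^2$ has mean $\|(a+b^*)\se_m\|^2=l+2q+1$. This gives the second bound.

Part 2 is trivial for $D=2$. For $D=3$ the substitution $x_3=\sqrt m\,t$ turns $\sqrt m\,k_m$ into $-\hbar^2\pd_t^2-Z(1+t^2)^{-1/2}$ with $\hbar=m^{-1/4}$. The potential has a unique non-degenerate minimum, where it equals $-Z+\frac Z2t^2-\frac{3Z}8t^4+O(t^6)$. In this situation each low-lying eigenvalue has an asymptotic expansion in $\hbar$, given by perturbation theory around the harmonic oscillator \cite{Si}. The eigenvalue with index $i=0,1,\dots$ is therefore
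$$
-Z+(2i+1)\sqrt{Z/2}\;\hbar-\tfrac9{16}(2i^2+2i+1)\hbar^2+O(\hbar^3).
$$
This gives the expansion of $\mu_m$ and the gap.

Let $\upsilon_m=Z(m^{-1/2}-(m+x_3^2)^{-1/2})\ge0$. Then $-\gamma_m''+\upsilon_m\gamma_m=\mu'_m\gamma_m$ with $\mu_m'=O(m^{-3/4})$. Pairing with $\upsilon_m\gamma_m$ gives
$$
\|\upsilon_m\gamma_m\|^2\le(\mu'_m)^2+\tfrac12\|\upsilon_m''\|_\infty\le Cm^{-3/2}.
$$
Since $|\upsilon_{m+1}-\upsilon_m|\le\frac3{2m}\upsilon_m$, we get $\|(-\pd_{x_3}^2+\upsilon_{m+1}-\mu'_m)\gamma_m\|\le Cm^{-7/4}$. Dividing by the gap, we see that the component of $\gamma_m$ orthogonal to $\gamma_{m+1}$ is $O(1/m)$. Both functions are positive, so $\|\gamma_{m+1}-\gamma_m\|\le C/m$. \qed

\subsubsection*{Proof of Lemma \ref{wkb}}

\emph{Part 1.} We have $Q^2=\delta^2\omega^2-4f^2t=\delta^2\omega^2(1-r/M)$. So $Q^2$ is comparable to $(T-t)/T$, while $(Q^2)'=O(t^{-3/2}+T^{-1})$ and $(Q^2)''=O(t^{-5/2})$. Put $\tau=\min(t,T-t)$. Then the derivatives of $\ln Q$ of order $i=1,2$ are $O(\tau^{-i})$. The same holds for $\kappa$, because $\kappa'=\tanh\kappa\cdot(\ln(Q/\sqrt t))'$. Taylor's formula at $t=m+\frac12$ gives
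$$
f\sqrt{t\pm\tfrac12}\;\frac{\hat w_{m\pm1}}{\hat w_m}=f\sqrt t\,e^{\pm\kappa}\Big(1+\frac{\kappa'}2\mp\frac{\kappa'}2\coth\kappa+O(\tau^{-2})\Big).
$$
In the sum of these two expressions the terms with $\kappa'$ cancel, and what remains is $d_m(1+O(\tau^{-2}))$. For $w$ replace $\kappa$ by $-\kappa$. This proves the first two bounds.

Next, with $t=n+\frac12$,
$$
\{w,\hat w\}_n=2f\sqrt{n+1}\,\big(Q(t)Q(t+1)\big)^{-1/2}\sinh\int_t^{t+1}\kappa,
$$
and the mean value theorem gives the stated estimate. Finally $w_m\hat w_m=1/Q\le C\sqrt{T/(T-m)}$ and $T-m_1\ge ST^{1/3}$. So the term $m^{-5/4}$ of $\epsilon_m$ contributes at most $Cn^{-1/4}$ to the sum, and the term $(T-m)^{-2}$ at most $C\sqrt T\,(ST^{1/3})^{-3/2}=CS^{-3/2}$.

\emph{Part 2.} Put $p_m=w_m\upsilon_m$ and $\epsilon'_m=(Jw)_m/w_m-C_0m^{-5/4}=O(\epsilon_m)$. By \eqref{green}, $p$ solves \eqref{peq} if
$$
\upsilon_n=1-\sum_{n_0\le m<n}\frac1{f\sqrt{m+1}\,w_mw_{m+1}}\sum_{m<k\le m_1}\epsilon'_kw_k^2\upsilon_k\qquad(n_0\le n\le m_1+1).
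$$
Since $\{w,\hat w\}_m\ge\frac12$, the fraction is at most $2(\hat w_{m+1}/w_{m+1}-\hat w_m/w_m)$. Summing over $m$ first, we see that the linear map on the right has norm at most $C\sum_k\epsilon_kw_k\hat w_k\le\frac13$ in $\ell^\infty$. The Neumann series gives a real solution with $|\upsilon_n-1|\le\frac12$.

\emph{Part 3.} Inverting $r=t/\omega(t)^2$ gives
$$
t+\nu=r-2c_1r^{1/2}+2c_2r^{1/4}+\varrho(r),\qquad\varrho(r)=O(r^{-1/4}),
$$
where $\varrho$ does not depend on $F$. Since $\cosh\kappa=\sqrt{M/r}$, an integration by parts yields
$$
\int_t^T\kappa=-(t+\nu)\kappa(t)+\int_{r(t)}^M\frac{r-2c_1r^{1/2}+2c_2r^{1/4}+\varrho(r)}{2r\sqrt{1-r/M}}\,dr.
$$
Without $\varrho$, the integral over $(0,M)$ is a sum of three beta integrals and equals $I$. Hence, for fixed $t$ and $r=r(t)$, the quantity $\int_t^T\kappa-I+(t+\nu)\ln(2\lambda)$ converges as $F\to0$ to
$$
\frac{t+\nu}2\ln r-\frac r2+2c_1r^{1/2}-4c_2r^{1/4}+\int_r^\infty\frac{\varrho(r')}{2r'}\,dr'.
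$$
As $t\to\infty$ we have $\sqrt r=\sqrt t+c_1+o(1)$, and so $t\ln r-r=t\ln t-t-2c_1^2+o(1)$. The last display thus equals
$$
\frac{t+\nu}2\ln t-\frac t2+2c_1t^{1/2}-4c_2t^{1/4}+c_1^2+o(1).
$$
It remains to use \eqref{defN}, the limit $Q(t)\to d\,\omega(t)$ as $F\to0$, and Stirling's formula in the form $m!\sim\sqrt{2\pi}\,t^te^{-t}$, $t=m+\frac12$. \qed

\subsubsection*{Proof of Lemma \ref{turn}}

Write $(\pd v)_m=(v_m-v_{m+1})/h$ and $(\pd^2v)_m=(v_{m+1}-2v_m+v_{m-1})/h^2$. These are difference quotients in the variable $s$. For bounded $s_m$ we have $f\sqrt m=f_T(1-\frac12h^2s_m)+O(h^3)$ and $d_m=2f_T+O(h^{7/2})$. Therefore
\begin{equation}\label{Jairy}
(Jv)_m=f_Th^2\Big(-(\pd^2v)_m+s_m\frac{v_{m-1}+v_{m+1}}2\Big)+O(h^3)\max_{|i|\le1}\|v_{m+i}\|.
\end{equation}

\emph{Part 1.} By Lemma \ref{sector} and \eqref{dm}, for bounded $s_m$ the vectors $(H(0)-E)\xi_m$, $fb^*\xi_{m-1}$ and $fb\xi_{m+1}$ differ by $O(h^3)$ from $\sigma d_m\xi_m$, $\sigma f\sqrt m\,\xi_m$ and $\sigma f\sqrt{m+1}\,\xi_m$ respectively. The rank one term contributes at most $\|1_{\{|\x|\le R_1\}}\iota\Theta\|=O(h^3)$. So the claim follows from \eqref{Jairy}.

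\emph{Parts 2 and 3.} We work in the window $S\le s_m\le S+5$, and the symbols $O$, $o$ may now depend on $S$. Near $T$ we have $(Q^2)'=-d^2T^{-1}(1+o(1))$. Hence $Q\sim dh\sqrt s$ and $\kappa\sim h\sqrt s$. So $\sqrt{dh}\,w$ and $\sqrt{dh}\,\hat w$ converge in the window, together with their first difference quotients, to $\Theta_+$ and $\Theta_-$, where
$$
\Theta_\pm(s)=s^{-1/4}\exp(\pm\tfrac23s^{3/2}).
$$
Let $\tilde u,\tilde v,\tilde A$ denote $u,v,A$ multiplied by $\sqrt{dh}/\NN$. By Proposition \ref{dir},
\begin{equation}\label{win}
\|\tilde u_m\|\le C\Theta_+(s_m),\qquad\|(1-\Pi)\tilde u_m\|=O(h^3),\qquad\|\tilde v_m-\tilde A_m\gamma_{m_1}\|=o(1).
\end{equation}
Here we used $\|\gamma_m-\gamma_{m_1}\|=O(h^2)$.

\emph{The amplitude.} We have $(J\tilde A)_m=O(h^{15/4})$. By \eqref{Jairy}, $\pd^2\tilde A$ is bounded, and hence so is $\pd\tilde A$. By the Arzel\`a--Ascoli theorem, along a subsequence $\tilde A_m=\Psi(s_m)+o(1)$ and $(\pd\tilde A)_m=\Psi'(s_m)+o(1)$, where $\Psi''=s\Psi$. Consequently, for $s_m\to S+2$,
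\begin{align*}
\NN^{-1}\{A,\hat w\}_m&=\frac{f\sqrt{m+1}}{d}\,\sqrt{dh}\,\big((\pd\tilde A)_m\hat w_m-\tilde A_m(\pd\hat w)_m\big)\\
&\to\tfrac12(\Psi'\Theta_--\Psi\Theta_-')(S+2).
\end{align*}
By \eqref{win}, $|\Psi|\le C\Theta_+$ with $C$ independent of $S$. Using the equation on an interval of length $S^{-1/2}$, we get $|\Psi'|\le C\sqrt S\,\Theta_+$ at $S+2$. The ratios $2\sqrt\pi\Ai/\Theta_-$ and $2\sqrt\pi\Ai'/\Theta_-'$ differ from $1$ by at most $Cs^{-3/2}$. So the last limit differs from $\sqrt\pi(\Psi'\Ai-\Psi\Ai')$ by at most $CS^{-3/2}$. Now \eqref{wr} gives the inequality in part 3.

\emph{The component $\Pi g$.} For sequences on the window put $\|v\|_h^2=h\sum_m\|v_m\|^2$. Since $\|k_m-k_{m_1}\|=O(h^{7/2})$, equations \eqref{veq} and \eqref{Jairy} give
$$
-(\pd^2\tilde v)_m+\hat k\tilde v_m=O(1),\qquad\hat k=(k_{m_1}-\mu_{m_1})/(f_Th^2)\ge0.
$$
Let $\chi_1$ be any smooth cut-off supported inside the window. Pairing with $\chi_1^2\tilde v$ and summing by parts gives $\|\pd(\chi_1\tilde v)\|_h=O(1)$. Using this for a slightly larger cut-off, we get $\|(-\pd^2+\hat k)(\chi_1\tilde v)\|_h=O(1)$. As $-\pd^2$ and $\hat k$ are commuting non-negative operators,
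\begin{equation}\label{reg}
\|\pd^2(\chi_1\tilde v)\|_h=O(1).
\end{equation}
The inequality $\|\pd v\|_h^2\le\|v\|_h\|\pd^2v\|_h$ and \eqref{win} then give
\begin{equation}\label{reg2}
\|\pd(\chi_1(\tilde v-\tilde A\gamma_{m_1}))\|_h=o(1).
\end{equation}
With $\chi_m=\chi(s_m)$, the components of $g$ are
\begin{equation}\label{gm}
g_m=-f(\chi_{m-1}-\chi_m)b^*u_{m-1}-f(\chi_{m+1}-\chi_m)bu_{m+1}.
\end{equation}
Hence $\Pi\hat g=h^{1/2}\sum_m\se_m\otimes\Omega_m$, where
$$
\Omega_m=-(\pd^2\chi)_m\tilde v_m-(\pd\chi)_{m-1}(\pd\tilde v)_{m-1}-(\pd\chi)_m(\pd\tilde v)_m+O(h).
$$
By \eqref{win} and \eqref{reg2}, $\|\Pi\hat g-\iota\Xi\|\to0$ along the subsequence. By \eqref{reg}, $\|\Omega\|_h+\|\pd\Omega\|_h=O(1)$. Since
$$
Y\Pi\hat g=i\sigma h^{1/2}\sum_m\se_m\otimes\big(\sqrt m\,\Omega_{m-1}-\sqrt{m+1}\,\Omega_{m+1}\big),
$$
we obtain $\|Y\Pi\hat g\|=O(h\sqrt T)=O(h^{-1/2})$.

\emph{The component $(1-\Pi)g$.} For $m$ in the window $\|(N+1)(H(0)-E)^{-1}\|\le C$ on $\HH_m$. Indeed this is clear if $V_m$ is dropped, and $V_m$ is a small perturbation by Lemma \ref{sector}. By duality and interpolation, $(N+1)^{1/2}(H(0)-E)^{-1}(N+1)^{1/2}$ is uniformly bounded too. The operators $fb(N+1)^{-1/2}$ and $fb^*(N+1)^{-1/2}$ are uniformly bounded in these sectors. So \eqref{rec} gives first $\|(N+1)^{1/2}\tilde u_m\|=O(1)$ and then $\|(N+1)\tilde u_m\|=O(1)$ for $S+1\le s_m\le S+4$. With \eqref{win} we find
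$$
\|(b^*b+1)(1-\Pi)\tilde u_m\|=O(1),\qquad\|(b^*b+1)^{1/2}(1-\Pi)\tilde u_m\|=O(h^{3/2}).
$$
Inserting this in \eqref{gm} gives $\|(1-\Pi)\hat g\|=O(h^2)$ and $\|Y(1-\Pi)\hat g\|=O(h^{1/2})$. This completes the proof of parts 2 and 3. \qed

\end{document}
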